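\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Os}{O_{\mathrm{sym}}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\eps}{\varepsilon}

\title{Two-term late-time asymptotics for scalar perturbations of Kerr\\
from hypersurfaces with a static end}
\author{Claude}
\date{Autonomous unpublished manuscript}

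\begin{document}
\maketitle

\begin{abstract}
We consider scalar waves, without symmetry, on a class of stationary black
hole exteriors that contains every subextremal Kerr spacetime. The Cauchy
data reach spatial infinity and are arbitrary symbols,
\[
 \psi|_{\mathcal S}=\Os(r^{-p}),\qquad
 T\psi|_{\mathcal S}=\Os(r^{-p-1}),\qquad p\in\R.
\]
We approximate the solution globally by a free Minkowski wave, written in
harmonic coordinates, plus an explicit term linear in the mass. At bounded
radius, including the horizon, the error is $O(t^{-\min\{p,2\}-2+\eps})$.
For power-law data we deduce the global leading profile with an essentially
optimal remainder, and we compute the next coefficient at bounded radius.
Exact outgoing powers leave no late signal in Minkowski space. We show that
on a black hole they always produce a nonzero term of order $t^{-p-1}$ for
$p<2$ and of order $t^{-3}\log t$ for $p=2$.
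\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Basic background}

A solution of the wave equation
\begin{equation}
 \Box_g\psi=0
 \label{wave}
\end{equation}
outside a black hole of mass $M>0$ receives late signals from two sources.
Data located far away arrive late, and outgoing radiation is scattered back
by the long-range part of the metric. In this paper we determine both
signals, and their interaction to first order in $M$, for data with any
polynomial rate of decay or growth.

The metric $g$ is stationary, with Killing field $T=\partial_t$, and agrees
with Schwarzschild at infinity up to terms of order $r^{-2}$. Our only
analytic hypothesis is integrable local decay for compactly supported data.
It holds on Kerr in the full subextremal range. The data
\[
 f=\psi|_{\mathcal S},\qquad h=T\psi|_{\mathcal S}
\]
are given on a spacelike hypersurface $\mathcal S$ running from the horizon
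to spatial infinity. Following \cite{A}, we say that $\mathcal S$ has a
\emph{static end}: on Kerr, it is a level set of Boyer--Lindquist time at
large radius. Throughout the paper $r$ is the \emph{harmonic} radius. Far
out, the area radius or Boyer--Lindquist radius is $r+M$.

\subsection{Previous work}

For compactly supported data, the $t^{-3}$ tail was predicted by Price
\cite{Price}. The upper bound was derived from local energy decay by Tataru
\cite{Tataru} and by Metcalfe--Tataru--Tohaneanu \cite{MTT}. The leading
term was found by Angelopoulos--Aretakis--Gajic in spherical symmetry
\cite{AAG1}, and on Kerr by Hintz \cite{Hintz} and in \cite{AAGKerr}.
Poisson \cite{Poisson} computed the tail formally by expanding to first
order in the mass.

The closest work is that of Aretakis \cite{A}. It treats spherically
symmetric solutions on spherically symmetric backgrounds, with
\[
 f=ar^{-p}+\Os(r^{-p-\delta}),\qquad h=br^{-p-1}+\Os(r^{-p-1-\delta}),
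\]
and obtains the global leading term for every real $p$. For $p<3$ the
coefficient is $b+(1-p)a$, and the remainder gains a power $\eta\le1/64$.
When this coefficient vanishes, the main theorem of \cite{A} gives only an
upper bound. The next term is identified there for $p=1$, and a logarithm
towards null infinity is observed for $p=2$.

Several general methods bear on noncompact data. Gajic--Kehrberger
\cite{GK22} related slow decay towards null infinity to slow tails, and the
theory of Luk--Oh \cite{LO} allows such data to dominate the leading term.
Kadar--Kehrberger \cite{KK} propagate polyhomogeneous expansions near
spatial infinity. Hintz proves weighted bounds for conormal forcing
\cite{HintzII}, and his proof of Kerr stability \cite{HintzKerr} contains a
general scheme for passing from polyhomogeneous data to late-time
expansions. For polyhomogeneous data, the existence of an expansion is
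therefore to be expected. We know of no earlier result giving a two-term
formula for arbitrary symbols, or the second coefficient for general $p$.

We extend \cite{A} in four directions. We remove the symmetry of the metric
and of the data. We require no expansion of the data. We raise the gain in
the remainder to any $\eta<\min\{\delta,1\}$. Finally, we compute the next
term, and so determine the rate in the cancellation case. For rapidly
decaying data our statements reduce to the known results of
\cite{Hintz,AAGKerr}. Unlike \cite{A}, we do not count the finitely many
derivatives of the data that are used.

\subsection{Classification of the first two terms for all \texorpdfstring{$p$}{p}}

Let the coefficients $a,b$ be smooth functions on $\mathbb S^2$, with means
$\bar a,\bar b$, and put
\begin{equation}
 C_p=\bar b+(1-p)\bar a.
 \label{Cp}
\end{equation}
Let $B(R)$ be the horizon-plus-bulk integral of the data, truncated at
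radius $R$; see \eqref{B}. It has a limit $B_\infty$ when $p>2$. For data
with a two-term expansion and $p<3$, Theorem~\ref{thm:local} gives
\begin{equation}
 \boxed{\quad
 \psi(t,x)=C_p\,t^{-p}-8M\,\frac{B(t)}{t^3}+K_p(x)\,t^{-p-1}+\cdots\quad}
 \label{intro}
\end{equation}
at bounded radius, with $K_p$ explicit. The middle term is the Price tail
with its charge truncated at $R=t$. Table~\ref{tab} lists the resulting
orders.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Data & First term & Following term\\
\midrule
$p<2$ & $C_pt^{-p}$ & $\bigl(K_p(x)-\frac{8M\bar b}{2-p}\bigr)t^{-p-1}$\\
$p=2$ & $C_2t^{-2}$ & $-8M\bar b\,t^{-3}\log t$\\
$2<p<3$ & $C_pt^{-p}$ & $-8MB_\infty t^{-3}$\\
$p=3$ & $(C_3-8MB_\infty)t^{-3}$ & $O(t^{-4+\eps})$\\
$p>3$ & $-8MB_\infty t^{-3}$ & $C_pt^{-p}+O(t^{-4+\eps})$\\
\midrule
Outgoing, $p<2$ & $Ma\gamma_p\,t^{-p-1}$ & $O(t^{-3}+t^{-p-2+\eps})$\\
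Outgoing, $p=2$ & $-8Ma\,t^{-3}\log t$ & $O(t^{-3})$\\
Outgoing, $2<p<3$ & $-8MB_\infty t^{-3}$ & $Ma\gamma_p\,t^{-p-1}$\\
\bottomrule
\end{tabular}
\caption{Asymptotics at bounded radius and on the future horizon.}
\label{tab}
\end{table}

\subsection{The cancellation case \texorpdfstring{$C_p=0$}{Cp = 0}}

The last three rows concern exact powers of the area radius with constant
coefficients and $b=(p-1)a\ne0$, or $p=1$, $b=0$, $a\ne0$. The corresponding
Minkowski solution vanishes identically at late times. On the black hole,
the coefficient is
\begin{equation}
 \boxed{\quad
 \gamma_p=-3+4p(p-1)\left(\frac1{p-2}+\int_0^1\frac{z^{2-p}}{1+z}\dd z\right),
 \qquad p<3,\ p\ne2.\quad}
 \label{gamma}
\end{equation}
It never vanishes. In particular, for $p<-1$ purely outgoing data make the
field grow on the horizon. The value $\gamma_1=-3$ agrees with
\cite[Section~10.2]{A}.

\subsection{The strategy of the proof}

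We reduce every exponent to the case of rapidly \emph{growing} data. For
$p\le-2$, a single application of integrated local energy decay to the
difference between $\psi$ and its approximation has the correct scaling. For
larger $p$ we write $\psi=T\psi'$, where $\psi'$ has exponent $p-1$. A time
derivative gains a power of $t-r$, so the estimate for $\psi'$ gives the
estimate for $\psi$ away from the light cone. A transport argument then
covers the wave zone. The charge $B$ enters through a flux identity for
$\psi'$.

The use of time integrals comes from \cite{AAG1}, and their combination with
the subtraction of a global approximation from \cite{Gajic,GK}. Commutation
with scaling follows \cite{Tataru,MTT}, and the gain for time derivatives is
in the spirit of \cite{KS}. Here the time integrals are taken on the Cauchy
hypersurface and are allowed to grow, so that they can be iterated.

Section~\ref{sec:mink} contains the flat formulas. Sections~\ref{sec:setting}
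and~\ref{sec:main} give the setting and the results. Sections~\ref{sec:reg}
and~\ref{sec:time} supply the tools, Section~\ref{sec:proof} proves the main
theorem, and Section~\ref{sec:power} treats power-law data.

\section{The Minkowski case}
\label{sec:mink}

\subsection{Weights and symbols}

We write $x=r\omega\in\R^3$, $\Box_0=\Delta-T^2$, and use a bar for
spherical means. The symbol $\partial$ includes $\partial_0=T$. We fix
$r_0>0$ and a smooth positive radial function $\rho$ equal to $r$ for
$r\ge r_0$. For $t\ge0$ we set
\[
 u=t-\rho,\qquad v=1+t+\rho,\qquad \ju=(1+u^2)^{1/2},\qquad
 \sigma=v/\ju\ge1,
\]
and
\begin{equation}
 W_q=v^{-q}\sigma^{\max\{q-1,0\}}=
 \begin{cases}v^{-q},&q\le1,\\ v^{-1}\ju^{1-q},&q\ge1.\end{cases}
\end{equation}
Thus $v^{-1}W_q\le W_{q+1}\le\ju^{-1}W_q$. We write
\[
 F\preceq G\quad\Longleftrightarrow\quad
 |F|\le C_\eps v^\eps G\ \text{ for every }\eps>0.
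\]
For a function of $x$, $f=\Os(r^{-q})$ means that
$|\partial^\alpha f|\le C_\alpha\rho^{-q-|\alpha|}$ for all $\alpha$. The
space $\A^q$ consists of the functions that are $\Os(r^{-q+\eps})$ for every
$\eps>0$. Data $(f,h)\in\A^p\times\A^{p+1}$, and the waves that they
generate, are said to have \emph{order $p$}.

The following fact is standard; see for example \cite{McOwen}.

\begin{lemma}[The Poisson equation]
\label{lem:poisson}
Let $G\in\A^{\gamma+2}(\R^3)$. Suppose that $\gamma\le1$, or that
$1<\gamma\le2$ and $\int G\dd x=0$. Then $\Delta f=G$ has a solution in
$\A^\gamma$.
\end{lemma}

\begin{proof}
For $0<\gamma\le1$ we integrate $G(y)$ against $N(x-y)=-(4\pi|x-y|)^{-1}$.
For $\gamma\le0$ we first subtract from the kernel, where $|y|\ge1$, its
Taylor polynomial in $x$ of degree $\lfloor-\gamma\rfloor$, which is
harmonic. For $\gamma>1$ we may subtract $N(x)$. Splitting the integral at
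$|y|=r/2$ and $|y|=2r$ gives $f=O(r^{-\gamma+\eps})$ in each case. Rescaled
interior estimates bound the derivatives.
\end{proof}

\subsection{Free waves}

The free wave $\Phi=\W(f,h)$ with data $(f,h)$ is given by Kirchhoff's
formula
\begin{equation}
 \Phi(t,x)=\frac1{4\pi t}\int_{|y-x|=t}
 \Bigl(h+\nu\cdot\nabla f+\frac ft\Bigr)\dd S,
 \label{kirchhoff}
\end{equation}
where $\nu$ is the outward normal. Each $\partial_\mu$ raises the order of a
free wave by one. The rotations $\Omega_{ij}$ and the scaling
$S=tT+r\partial_r$ preserve it. If $\Phi$ has order $p$, then
\begin{equation}
 \partial^\alpha\Phi\preceq W_{p+|\alpha|}.
 \label{free}
\end{equation}
Indeed, let $\alpha=0$ and $v$ be large. If $t\le r/2$ or $t\ge2r$, then
$|y|\asymp v$ on the sphere of integration. Otherwise, the part of the sphere
with $s\le|y|\le s+\mathrm ds$ has area $2\pi ts\dd s/r$, and
$\Phi\preceq r^{-1}\int_{|t-r|}^{t+r}(1+s)^{-p}\dd s$.

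The spherical mean is determined by the values on the axis:
\begin{equation}
 \bar\Phi(t,r)=\frac1{2r}\int_{t-r}^{t+r}k(s)\dd s,\qquad
 k(s)=\Phi(s,0)=k_e(s)+k_o(s),
 \label{mean}
\end{equation}
where $k_e(s)=(s\bar f(|s|))'$ is even and $k_o(s)=s\bar h(|s|)$ is odd.
The first identity also holds for any smooth solution defined only in a cone
$t-r>C$, since $r\bar\Phi$ is an odd solution of the one-dimensional wave
equation there.

For $a,b\in C^\infty(\mathbb S^2)$ and $\tau>0$, we define the profile
\begin{equation}
 \Pi_p[a,b](\tau,x)
 =\text{the value of \eqref{kirchhoff} at $t=\tau+r$, for }
 (f,h)=(ar^{-p},br^{-p-1}).
 \label{profile}
\end{equation}
The sphere of integration avoids the origin, so this is well defined and
homogeneous of degree $-p$. At $x=0$ it equals $C_p\tau^{-p}$. For constant
$a,b$ it is $C_p\Pi_p$, where
\[
 \Pi_p=\frac1{2r}\int_\tau^{\tau+2r}s^{-p}\dd s,\qquad
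 \Pi_3=\frac{\tau+r}{\tau^2(\tau+2r)^2}.
\]
For $p>1$, the sphere in \eqref{kirchhoff} tends to a plane as $r\to\infty$,
and the area formula above bounds the distant part of the integral
uniformly. Hence $r\Pi_p[a,b]\to\tau^{1-p}F_p(\omega)$, where
\begin{equation}
 F_p(\omega)=\frac1{4\pi}\int_{y\cdot\omega=-1}
 \bigl(b|y|^{-p-1}-\omega\cdot\nabla(a|y|^{-p})\bigr)\dd S.
 \label{Fp}
\end{equation}

\subsection{The first-order mass correction}

For a free wave $\Phi=\W(f,h)$, we define $\C\Phi$ on $\{t\ge0\}\times\R^3$ by
\begin{equation}
 \Box_0\,\C\Phi=\frac4\rho T^2\Phi,\qquad
 (\C\Phi,T\C\Phi)|_{t=0}=\Bigl(0,-\frac{4h}\rho\Bigr).
 \label{born}
\end{equation}
Comparing equations and data shows that
\begin{equation}
 T\C\Phi=\C T\Phi+\Xi[\Phi],\qquad \Xi[\Phi]=\W(-4h/\rho,0).
 \label{commute}
\end{equation}
If $\Phi$ has order $p$, then $\Xi[\Phi]$ has order $p+2$. The same
comparison gives the explicit formula
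\begin{equation}
 \C\Phi=TE,\qquad
 E(t,x)=-\frac1\pi\int_{|y-x|\le t}
 \frac{(T\Phi)(t-|x-y|,y)}{\rho(y)\,|x-y|}\dd y.
 \label{E}
\end{equation}

\begin{lemma}[The correction on the axis]
\label{lem:axis}
Let $\Phi$ have order $p$, and set
\[
 B_\Phi(t)=\int_0^ts^2\bar h(s)\dd s,\qquad
 J(t)=\int_0^1\frac{k(t)-z^2k_e(tz)-z^3k_o(tz)}{1-z^2}\dd z.
\]
Then, for large $t$,
\begin{equation}
 \C\Phi(t,0)-4\frac{\mathrm d}{\mathrm dt}
 \Bigl[\bar f(t)+\frac{B_\Phi(t)}{t^2}-J(t)\Bigr]\preceq t^{-p-2}.
 \label{axis}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E} and \eqref{mean},
\[
 E(t,0)=-2\int_0^t\frac{k(t)-k(t-2s)}{\rho(s)}\dd s.
\]
Replacing $\rho(s)$ by $s$ affects only $s\le r_0$. It changes $TE$ by a
term bounded by $C\sup_{[t-2r_0,t]}|k''|\preceq t^{-p-2}$. We then put
$t-2s=tz$ and fold the interval $[-1,1]$, which gives
\[
 -4\int_0^1\frac{k(t)-k_e(tz)-zk_o(tz)}{1-z^2}\dd z
 =-4J(t)+4\int_0^1\bigl(k_e(tz)+zk_o(tz)\bigr)\dd z.
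\]
The last integral equals $\bar f(t)+t^{-2}B_\Phi(t)$.
\end{proof}

\section{The geometric setting}
\label{sec:setting}

\subsection{The background and coordinates}

We work on $\mathcal M=[0,\infty)_t\times\Sigma$, with $\Sigma=\{r\ge r_0\}$.
The Lorentzian metric $g$ is smooth up to the boundary and independent of
$t$, and the level sets of $t$ are spacelike. The boundary $r=r_0$ is the
future horizon. We assume that it is null and non-expanding, with
$g^{-1}(\mathrm dt,\mathrm dr)>0$. The Cauchy problem then needs no boundary
condition. In Cartesian components we assume
\begin{equation}
 g=-\Bigl(1-\frac{2M}r\Bigr)\mathrm dt^2+\Bigl(1+\frac{2M}r\Bigr)\mathrm dx^2
 +\Os(r^{-2}).
 \label{metric}
\end{equation}
With $j^\mu[\psi]=\sqrt{|g|}\,g^{\mu\nu}\partial_\nu\psi$, it follows that
\begin{equation}
 P\psi:=\sqrt{|g|}\,\Box_g\psi=\partial_\mu j^\mu[\psi]
 =\Box_0\psi-\frac{4M}rT^2\psi+\partial_\mu(e^{\mu\nu}\partial_\nu\psi),
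 \qquad e^{\mu\nu}=\Os(r^{-2}).
 \label{P}
\end{equation}

We fix functions $\xi^\mu(x)\in\A^1$ for which
\begin{equation}
 X^\mu=x^\mu+\xi^\mu\quad(x^0=t)\qquad\text{satisfy}\qquad PX^\mu=0.
 \label{harmonic}
\end{equation}
Since $Px^\mu\in\A^3$, such functions exist by Lemma~\ref{lem:stationary}.
Any choice will do.

\paragraph{Kerr.}
For spin $|\mathfrak a|<M$ we take $r=r_{\rm BL}-M$ and
$r_0=\sqrt{M^2-\mathfrak a^2}$. The time and the azimuth are those of
Boyer--Lindquist for large $r$, and are shifted by functions of $r$ so as to
be regular at the future horizon. The assumptions above then hold. One may
use the harmonic coordinates of Cook--Scheel \cite{CS}: with
$\lambda=\frac1{2r_0}\log\frac{r-r_0}{r+r_0}$,
\[
 X^0=t_{\rm BL}+2M(M+r_0)\lambda,\quad
 X^1+iX^2=(r+i\mathfrak a)e^{i(\varphi_{\rm BL}+\mathfrak a\lambda)}\sin\theta,
 \quad X^3=r\cos\theta.
\]

\subsection{Initial data and the truncated charge}

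We prescribe smooth data $(f,h)$ on $\mathcal S=\{t=0\}$. Let
$n_{\mathcal S}$ be the future unit normal, so that
$n_{\mathcal S}\psi\dd\mu_{\mathcal S}=-j^0[\psi]\dd x$. We define
\begin{equation}
 B(R)=\frac1{4\pi}\Bigl(\int_{\mathcal S\cap\{r=r_0\}}f\dd S
 +\int_{\mathcal S\cap\{r\le R\}}n_{\mathcal S}\psi\dd\mu_{\mathcal S}\Bigr),
 \label{B}
\end{equation}
where the first integral uses the induced area. For $p>2$, the limit
$B_\infty$ is the quantity $B_{\mathcal S}$ of \cite{A}. For $p\le2$ we set
$B_\infty=0$.

Data on another hypersurface with the same end, for instance one through the
bifurcation sphere, are first evolved across a compact region to a slice of
the present type. By the divergence theorem, this does not change $B(R)$ for
large $R$.

We call smooth data $(f_0,h_0)$ on $\R^3$ \emph{matched} to $\psi$ if, for
all large $R$,
\begin{equation}
 f_0=f,\quad h_0=-j^0[\psi]\quad\text{on }\mathcal S\cap\{r\ge R\},\qquad
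 \int_{r\le R}h_0\dd x=4\pi B(R).
 \label{matched}
\end{equation}
Matched data are obtained by cutting off near the horizon and adding a
multiple of a bump function to $h_0$. If $\psi$ has order $p$, so do they,
and for large $r$
\begin{equation}
 h_0=\Bigl(1+\frac{4M}r\Bigr)h-e^{0\nu}\partial_\nu\psi,\qquad
 e^{0\nu}\partial_\nu\psi|_{\mathcal S}\in\A^{p+3}.
 \label{h0}
\end{equation}

\subsection{The decay assumption}

We assume that for every $R$ and $j$ there are $j'$, $\eta>0$ and $C$ such
that solutions of $Pw=0$ with smooth data supported in $r\le R$ obey
\begin{equation}
 \|(w,Tw)(t)\|_{H^j(r\le R)}\le C(1+t)^{-1-\eta}\|(w,Tw)(0)\|_{H^{j'}}.
 \label{H}
\end{equation}
On subextremal Kerr, Dafermos--Rodnianski--Shlapentokh-Rothman proved that
the energies of all orders are uniformly bounded, and that $w$ decays like
$t^{-3/2+\eps}$ at bounded radius \cite[Theorem~3.2 and Corollary~3.1]{DRS}.
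Interpolation between these two statements gives \eqref{H}. It also follows
from \cite[Theorem~1.2]{Hintz}.

We use \eqref{H} only through the next estimate. Unlabelled norms are those
of $L^2([0,L]\times\Sigma)$, and
\[
 \|w\|_{j,\eps}=\|\rho^{-3/2-\eps}w\|
 +\sum_{|\alpha|\le j}\|\rho^{-1/2-\eps}\partial\partial^\alpha w\|.
\]

\begin{proposition}[Integrated local energy decay]
\label{prop:led}
For every $j$ and $\eps>0$ there are $j'$ and $C$, independent of $L\ge1$,
such that every smooth $w$ on $[0,L]\times\Sigma$ with bounded support
satisfies
\begin{equation}
 \|w\|_{j,\eps}\le C\sum_{|\alpha|\le j'}
 \Bigl(\|\partial\partial^\alpha w(0)\|_{L^2(\Sigma)}
 +\|\rho^{1/2+\eps}\partial^\alpha Pw\|\Bigr).
 \label{led}
\end{equation}
\end{proposition}

\begin{proof}
We cut off the coefficients in \eqref{P} to obtain a stationary operator
$P_e$ on $\R^{1+3}$, equal to $\Box_0$ for $r\le R$ and to $P$ for $r\ge2R$.
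For large $R$ it is a small asymptotically flat perturbation of $\Box_0$.
The local energy decay theorem of Metcalfe--Tataru \cite{MT}, in the form
recalled in \cite[Section~1]{MST}, implies \eqref{led} for $P_e$ with
$j=j'=0$. Commutation with $T$ and elliptic estimates on unit balls give it
for all $j$.

Let $\chi$ vanish for $r\le2R$ and equal one for $r\ge3R$. Let $w_e$ solve
$P_ew_e=\chi Pw$ with the data of $\chi w$, and put $w_c=w-\chi w_e$. The
data of $w_c$ and its source
\[
 Pw_c=(1-\chi^2)Pw-[P,\chi]w_e
\]
are supported in $r\le3R$. By Hardy's inequality and the estimate for $w_e$,
each of their Sobolev norms is bounded by the right side of \eqref{led}, for
a suitable $j'$. Duhamel's formula, \eqref{H} and Young's inequality in $t$
now bound $(w_c,Tw_c)$ in $L^2_tH^m(r\le3R)$ for any $m$. The equation
supplies the higher time derivatives. Applying the estimate for $P_e$ to
$\chi w_c$ completes the proof.
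\end{proof}

\section{The main theorem}
\label{sec:main}

All results in this section are stated under the assumptions of
Section~\ref{sec:setting}. In particular, they hold unconditionally on every
subextremal Kerr exterior.

\subsection{The global two-term expansion}

To a free wave $\Phi$ we associate the function
\begin{equation}
 \Theta[\Phi]=\Phi+\xi^\mu\partial_\mu\Phi+M\,\C\Phi
 \qquad\text{on }\mathcal M.
 \label{Theta}
\end{equation}
We denote by $V^I$ any product of the fields $\partial_\mu$, $\Omega_{ij}$,
$S$ and $uT$.

\begin{theorem}[Global expansion for arbitrary symbols]
\label{thm:main}
Let $\psi$ solve \eqref{wave} with data of order $p\in\R$, and let $\Phi$ be
a free wave with data matched to $\psi$. Then, for every $I$ and $\eps>0$,
\begin{equation}
 \boxed{\quad
 \bigl|V^I\bigl(\psi-\Theta[\Phi]\bigr)\bigr|
 \le C_{I,\eps}\,v^\eps\,W_{\min\{p,2\}+2}\quad}
 \label{main}
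\end{equation}
everywhere on $\mathcal M$, including the horizon.
\end{theorem}

No expansion of the data is assumed. They may, for example, contain factors
$\log r$ or $\cos\log r$.

\subsection{Power-law data}

To remove the factor $v^\eps$ at null infinity, we use the retarded time
adapted to the metric and the corresponding weight,
\[
 \tau=t-r-2M\log r,\qquad
 \widetilde W_q=
 \begin{cases}(\tau+r)^{-q},&q\le1,\\ (\tau+r)^{-1}\tau^{1-q},&q\ge1.\end{cases}
\]

\begin{theorem}[Global classification without symmetry]
\label{thm:global}
Let $p\in\R$, $\delta>0$, $a,b\in C^\infty(\mathbb S^2)$, and
\[
 f=a(\omega)r^{-p}+\Os(r^{-p-\delta}),\qquad
 h=b(\omega)r^{-p-1}+\Os(r^{-p-1-\delta}).
\]
Put $q=\min\{p+\delta,p+1,4\}$. For every $\eps>0$, all large $\tau$ and all
$x\in\Sigma$,
\begin{equation}
 \bigl|\psi-\Pi_p[a,b]+8MB_\infty\Pi_3\bigr|\le C_\eps\widetilde W_{q-\eps}.
 \label{global}
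\end{equation}
If $p>1$, the radiation field exists and, with $F_p$ as in \eqref{Fp},
\begin{equation}
 \lim_{r\to\infty}r\psi
 =F_p(\omega)\tau^{1-p}-2MB_\infty\tau^{-2}+O(\tau^{1-q+\eps}).
 \label{radiation}
\end{equation}
\end{theorem}

For the next term we need the function
\[
 \Lambda(c)=\int_0^1\frac{1-z^c}{1-z^2}\dd z\qquad(c>-1),
\]
and, for $p<3$, the coefficients
\begin{align}
 \kappa_p&=8\bar b-4p\bar a
 +4p\bigl[(1-p)\bar a\,\Lambda(2-p)+\bar b\,\Lambda(3-p)\bigr],\\
 d_p^i&=p(p-2)\,\overline{\omega^ia}+(1-p)\,\overline{\omega^ib}.
\end{align}

\begin{theorem}[The second term at bounded radius]
\label{thm:local}
Let $p<3$ and $0<\delta\le1$. Suppose that, with smooth coefficients on
$\mathbb S^2$,
\[
 f=ar^{-p}+a_1r^{-p-1}+\Os(r^{-p-1-\delta}),\qquad
 h=br^{-p-1}+b_1r^{-p-2}+\Os(r^{-p-2-\delta}).
\]
Then, uniformly on bounded subsets of $\Sigma$,
\begin{equation}
 \psi=C_pt^{-p}-8M\frac{B(t)}{t^3}+K_p(x)\,t^{-p-1}
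 +O\bigl(t^{-\min\{p+1+\delta,4\}+\eps}\bigr),
 \label{local}
\end{equation}
where
\begin{equation}
 K_p(x)=\bar b_1-p\bar a_1+M\kappa_p-pC_p\,\xi^0(x)+\sum_{i=1}^3d_p^iX^i(x).
\end{equation}
\end{theorem}

The term $K_p$ shows that the exponent $p+1$ in Theorem~\ref{thm:global}
cannot be increased in general. Adding a power $r^{-p-\delta}$ to the data
shows the same for $p+\delta$. On Kerr, the dipole part of $K_p$ involves the
combination $(r+i\mathfrak a)e^{i\mathfrak a\lambda}$, so the rotation of the
black hole is visible at this order.

\begin{theorem}[Exact outgoing powers]
\label{thm:outgoing}
Let $p<3$, let $a$ be constant, and suppose that for large $r$
\[
 f=a(r+M)^{-p},\qquad h=(p-1)a(r+M)^{-p-1}.
\]
For $p>1$ let $B_0$ be the limit of $B(R)-\frac{(p-1)a}{2-p}R^{2-p}$, or of
$B(R)-a\log R$ when $p=2$. For $p\le1$ put $B_0=0$. With $\gamma_p$ as in
\eqref{gamma}, define
\[
 \mathfrak k(t)=
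 \begin{cases}
 Ma\gamma_p\,t^{-p-1}-8MB_0\,t^{-3},&p\ne2,\\
 M\bigl(-8a\log t+a+8a\log2-8B_0\bigr)t^{-3},&p=2.
 \end{cases}
\]
Then, for all large $\tau$ and all $x\in\Sigma$,
\begin{equation}
 \Bigl|\psi-\frac1{2r}\int_\tau^{\tau+2r}\mathfrak k(s)\dd s\Bigr|
 \le C_\eps\widetilde W_{\min\{p+2,4\}-\eps}.
 \label{outgoing}
\end{equation}
Moreover, $\gamma_p<0$ for $p<2$ and $\gamma_p>0$ for $2<p<3$.
\end{theorem}

\begin{remark}[Dependence on the data]
Fix the cutoff and the bump function used in \eqref{matched}. In each
theorem, the remainder at a point is then a continuous linear functional on
the Fr\'echet space of admissible data. By the uniform boundedness principle,
each constant is controlled by finitely many seminorms of the data.
\end{remark}

\section{Propagation of weighted regularity}
\label{sec:reg}

The lemmas on $P$ in this section also apply to $\Box_0$ on
$\{t\ge0\}\times\R^3$, with $M=0$ and $e=0$.

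\subsection{Conormal functions}

We call $w$ \emph{conormal} if $|V^Iw|\le C_Iv^N$ for all $I$, with $N$
independent of $I$. To a point with $u=u_1$ and $r=r_1\ge r_0$ we attach the
box
\[
 Q=\{0\le u-u_1\le\tfrac12\langle u_1\rangle,\ r_1\le r\le2r_1\}.
\]
Its volume is comparable to $\langle u_1\rangle r_1^3$. In Minkowski space,
to a point with $t=t_1$ and $r<r_0$ we attach
$Q=\{t_1\le t\le2t_1+1,\ r\le r_0\}$.

\begin{lemma}[Interpolation]
\label{lem:interp}
Let $w$ be conormal, and let $m$ be a product of powers of $\rho$, $v$ and
$\ju$. Suppose that the root mean square of $w$ over the box of each point is
$\preceq m$; this holds in particular if $w\preceq m$. Then
$V^Iw\preceq m$ for all $I$, and $Tw\preceq\ju^{-1}m$. The same is true
within a region $\{u\ge C,\ r\ge r_0\}$.
\end{lemma}

\begin{proof}
The three weights vary by bounded factors on $Q$. We rescale $Q$ to a fixed
compact domain. Its tangent spaces are uniformly spanned by $\ju T$,
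$r(\partial_r+T)=S-uT$ and the rotations, or by $\ju T$ and $\partial_i$ for
the second kind of box. Hence the rescaled derivatives and the products $V^I$
control each other. On the fixed domain,
$\|w\|_{C^j}\le C\|w\|_{L^2}^{1-\theta}\|w\|_{C^l}^\theta$, where
$\theta\to0$ as $l\to\infty$. Since $m$ is bounded below by a fixed power of
$v$, the factor $(v^N/m)^\theta$ is at most $Cv^\eps$ for large $l$.
\end{proof}

For $r\ge r_0$ we put $\phi=rw$, $n=1+2M/r$ and $Y=\partial_r+nT$. Then
\eqref{P} takes the form
\begin{equation}
 2n\,TY\phi=Y^2\phi+r^{-2}\mathcal R\phi-rPw,
 \label{radial}
\end{equation}
where $\mathcal R$ is a combination, with $\Os(1)$ coefficients, of products
of at most two of the fields $\partial_\mu,\Omega_{ij}$. The field $K=rY$
satisfies
\begin{equation}
 K=S-(u-2M)T,\qquad r^2Y^2=K^2-K.
 \label{K}
\end{equation}
We denote by $Z^I$ a product of $\partial_\mu$, $\Omega_{ij}$ and $S$ only.

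\begin{lemma}[The gain for time derivatives]
\label{lem:gain}
If $|Z^Iw|\le C_Iv^N$ for all $I$ and $Pw$ is conormal, then $w$ is conormal.
\end{lemma}

\begin{proof}
For $r\le r_0$, the field $uT$ is a combination of $S$ and the $\partial_\mu$
with smooth stationary coefficients. For $r\ge r_0$, by \eqref{K} it suffices
to bound all products of the fields $Z$ and $K$, applied to $\phi$, by one
power of $v$. We multiply \eqref{radial} by $(u-2M)r^2$ and use \eqref{K}:
\[
 K^2\phi=K\phi+\frac{2nr}{t+r+2M}(S-1)K\phi
 -\frac{u-2M}{t+r+2M}\bigl(\mathcal R\phi-r^3Pw\bigr).
\]
The coefficients are bounded together with all their $Z$ and $K$ derivatives.
Each commutator $[K,Z]$ is a combination of the $\partial_\mu$ with $\Os(1)$
coefficients. A product containing at most one $K$ is $O(v^{N+2})$, since
$|K\cdot|\le Cr|\partial\cdot|$. In a product containing more, we move two
factors $K$ to the right and substitute the displayed identity. This lowers
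the number of factors $K$, and induction applies.
\end{proof}

\begin{lemma}[Conormality of the solutions]
\label{lem:conormal}
A solution $\psi$ of \eqref{wave} of any order $p$ is conormal. So are
$\Phi$ and $\C\Phi$, for a free wave $\Phi$ of any order.
\end{lemma}

\begin{proof}
The coordinate speed of light is bounded. We may therefore cut off the data
at a radius comparable to $L$ and obtain a solution $\psi_L$ which equals
$\psi$ for $t,r\le L$ and is supported in $r\le CL$ for $t\le L$. The
operator $P-\Box_0$ has the form $\Os(r^{-1})\partial^2+\Os(r^{-2})\partial$,
and this form is preserved by commutation with each $Z$. Hence
\[
 PZ^I\psi_L=\sum_{|I'|<|I|}
 \bigl(\Os(r^{-1})\partial^2+\Os(r^{-2})\partial\bigr)Z^{I'}\psi_L.
\]
At $t=0$, the equation gives
$\partial\partial^\alpha Z^I\psi_L\preceq\rho^{-p-1}$, uniformly in $L$. Thus
\eqref{led} yields
\[
 \|Z^I\psi_L\|_{j,\eps}\le CL^{|p|+1}
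 +CL^{2\eps}\sum_{|I'|<|I|}\|Z^{I'}\psi_L\|_{j'+1,\eps}.
\]
By induction, the left side is $O(L^{|p|+1+2\eps|I|})$. We take
$2\eps|I|\le1$ and apply the Sobolev inequality on sets of unit size. This
bounds $Z^I\psi$ by a power of $v$ independent of $I$, and
Lemma~\ref{lem:gain} applies.

For $\Phi$ and $\C\Phi$, the fields $Z$ commute with $\Box_0$ up to a
multiple of $\Box_0$. The hypothesis of Lemma~\ref{lem:gain} then follows
from \eqref{free} and Duhamel's formula.
\end{proof}

\subsection{Estimates in the wave zone}

Let $\OO^q$ be the set of conormal functions $w$ such that
$w\preceq v^{-q}\sigma^\beta$ for some $\beta$. This class ignores losses
near the light cone. By Lemma~\ref{lem:interp},
\begin{equation}
 T\OO^q\subset\OO^{q+1}.
 \label{TO}
\end{equation}
The equation allows us to recover these losses in the wave zone
$\mathcal Z=\{r\ge r_0,\ |u|\le r/2\}$.

\begin{lemma}[Recovery of the sharp weight]
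\label{lem:zone}
If $w\in\OO^q$ and $Pw\preceq v^{-1}\ju^{-1}W_q$ in $\mathcal Z$, then
$w\preceq W_q$.
\end{lemma}

\begin{proof}
Put $\beta_0=\max\{q-1,0\}$. We show that a bound
$w\preceq v^{-q}\sigma^\beta$ implies the same bound with
$\beta'=\max\{\beta-1,\beta_0\}$. Finitely many repetitions then prove the
lemma. Outside $\mathcal Z$ the function $\sigma$ is bounded, so we work in
$\mathcal Z$, where $r\asymp v$.

Lemma~\ref{lem:interp}, \eqref{radial} and \eqref{K} give
$TY\phi\preceq v^{-q}\ju^{-1}\sigma^{\beta'}$. On $|u|=r/2$ we have
$Y\phi\preceq v^{-q}$. We integrate in $t$ from the component of this
boundary on which $u$ has the same sign as at the given point. Since
$\beta'\ge0$, we obtain $Y\phi\preceq v^{-q}\sigma^{\beta'}$.

Next we follow the integral curve of $Y$ backwards until it leaves
$\mathcal Z$. Along it $u$ changes by $O(\log(1+v))$, so $\ju$ is constant up
to a logarithmic factor. At the exit point, $r$ is comparable to $\ju$ up to
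the same factor. Therefore
\[
 \phi\preceq\ju^{1-q}+\ju^{-\beta'}\int_{r_0}^rs^{\beta'-q}\dd s
 \preceq v^{1-q}\sigma^{\beta'},
\]
where we used $\beta'\ge q-1$. We divide by $r$.
\end{proof}

\section{Time integrals}
\label{sec:time}

\subsection{Estimates for the mass correction}

We call a free wave of order $p>2$ \emph{neutral} if $\int h\dd x=0$.

\begin{lemma}[Bounds for $\C\Phi$]
\label{lem:born}
Let $\Phi$ be a free wave of order $p$. Suppose that $p\le2$, or that
$2<p\le3$ and $\Phi$ is neutral. Then
\begin{equation}
 \C\Phi\preceq W_{p+1},\qquad \partial\,\C\Phi\preceq W_{p+2}.
 \label{bornbound}
\end{equation}
If $p\le2$, then also $T^2\C\Phi\preceq W_{p+3}$.
\end{lemma}

\begin{proof}
Let first $p\le-2$. The functions $\C\Phi$ and $\partial\,\C\Phi$ have data
of orders $p+1$ and $p+2$. By \eqref{free}, their sources are
$\preceq\rho^{-1}v^{-p-2}$ and $\preceq\rho^{-2}v^{-p-2}$. The weight
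$v^{-p-2}$ is largest, up to a constant, at the tip of a backward cone, and
\[
 \int_{|y-x|\le t}\frac{\dd y}{\rho(y)^l|x-y|}\preceq v^{2-l}\qquad(l=1,2).
\]
Duhamel's formula gives \eqref{bornbound}.

For larger $p$ we use induction in steps of one. Lemma~\ref{lem:poisson}
solves $\Delta f'=h$ with $f'\in\A^{p-1}$. Then $\Phi'=\W(f',f)$ has order
$p-1\le2$, and $T\Phi'=\Phi$. By \eqref{commute},
$\C\Phi=T\C\Phi'-\Xi[\Phi']$, where $\Xi[\Phi']$ has order $p+1$. The
induction hypothesis and \eqref{TO} give $\C\Phi\in\OO^{p+1}$ and
$\partial\,\C\Phi\in\OO^{p+2}$. In $\mathcal Z$,
\[
 \Box_0\C\Phi\preceq v^{-1}W_{p+2},\qquad
 \Box_0\partial\,\C\Phi\preceq v^{-1}W_{p+3}+v^{-2}W_{p+2}.
\]
Lemma~\ref{lem:zone} now gives \eqref{bornbound}.

Finally, $T^2\C\Phi=T\C(T\Phi)+T\Xi[\Phi]$. The wave $T\Phi$ has order $p+1$.
It is neutral when $p>1$, because then $\int\Delta f\dd x=0$. The second
bound in \eqref{bornbound}, applied to $T\Phi$, proves the last assertion.
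\end{proof}

\subsection{Time integrals on the black hole exterior}

We write $P=P_0+P_1T+P_2T^2$, where
\[
 P_0=\Delta+\partial_ie^{ij}\partial_j,\qquad
 P_1=\Os(r^{-2})\nabla+\Os(r^{-3}),\qquad P_2=\sqrt{|g|}\,g^{00}<0.
\]
The operator $P_0$ need not be elliptic near the horizon. We use its
ellipticity only for large $r$.

\begin{lemma}[The stationary equation]
\label{lem:stationary}
For $\gamma\le1$ and $G\in\A^{\gamma+2}(\Sigma)$, the equation $P_0f=G$ has a
solution in $\A^\gamma(\Sigma)$, smooth up to the horizon.
\end{lemma}

\begin{proof}
We extend $G$ to $\R^3$ and apply Lemma~\ref{lem:poisson}. This gives
$f_1\in\A^\gamma$ with $G-P_0f_1\in\A^{\gamma+4}$. After finitely many such
steps we may assume that $\gamma=1$.

Let $G_L$ be $G$ cut off smoothly at radius $L$, and let $w_L$ solve
$Pw_L=G_L$ with zero data. By \eqref{led}, $\|w_L\|_{j,\eps}\le CL^{1/2}$.
We choose $\zeta\in C_c^\infty(0,1)$ with integral one and set
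\[
 f_L=\frac1L\int\zeta(t/L)\,w_L(t,\cdot)\dd t.
\]
The Cauchy--Schwarz inequality bounds $\rho^{-3/2-\eps}f_L$ in $L^2(\Sigma)$,
and $f_L$ in every $H^j(r\le R)$, uniformly in $L$. Integration by parts in
$t$ gives $P_0f_L=G+O(L^{-1})$ on bounded sets. A subsequence therefore
converges to a smooth solution $f$ with $\rho^{-3/2-\eps}f\in L^2$ for all
$\eps>0$. Rescaled elliptic estimates on large annuli show that $f\in\A^0$.

We extend $f$ smoothly to $\R^3$. Then $\Delta f\in\A^3$, so by
Lemma~\ref{lem:poisson} the function $f$ differs from an element of $\A^1$ by
a harmonic function of sublinear growth. That function is constant, and we
subtract it.
\end{proof}

\begin{lemma}[The time integral and its flux]
\label{lem:integral}
Let $\psi$ solve \eqref{wave} and have order $p\le2$. There is a solution
$\psi'$ of order $p-1$ with $T\psi'=\psi$. On $\mathcal S$ it satisfies
\begin{equation}
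 \partial_ij^i[\psi']=-j^0[\psi],\qquad
 \int_{r=R}j^i[\psi']\,\omega_i\,R^2\dd\omega=4\pi B(R).
 \label{flux}
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:stationary} gives $f'\in\A^{p-1}$ with $P_0f'=-P_1f-P_2h$. Let
$\psi'$ have data $(f',f)$. Then $T\psi'$ has data $(f,h)$, so it equals
$\psi$. The first identity is the equation $\partial_\mu j^\mu[\psi']=0$.

We integrate it over $r_0\le r\le R$. The horizon is null, so the flux
through $r=r_0$ is $\int\ell\psi'\dd S$, where $\ell$ is the null generator
with $\ell t=1$ and $\mathrm dS$ is the induced area. The field $\ell-T$ is
tangent to the horizon sphere. It is divergence free because the horizon is
stationary and non-expanding. Hence this flux equals $\int f\dd S$, which
proves the second identity.
\end{proof}

\section{Proof of the global two-term expansion}
\label{sec:proof}

Data of order $p>2$ also have order $2$, so we assume $p\le2$. We put
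$w=\psi-\Theta[\Phi]$, which is conormal by Lemma~\ref{lem:conormal}. By
Lemma~\ref{lem:interp}, it suffices to prove $w\preceq W_{p+2}$.

\subsection{The error in the equation}

From \eqref{P} and \eqref{born} we compute
\begin{align*}
 P\Phi&=-\frac{4M}rT^2\Phi+e^{\mu\nu}\partial_\mu\partial_\nu\Phi
 +(Px^\nu)\partial_\nu\Phi,\\
 P(\xi^\nu\partial_\nu\Phi)&=(P\xi^\nu)\partial_\nu\Phi
 +2j^\mu[\xi^\nu]\,\partial_\mu\partial_\nu\Phi+\xi^\nu P\partial_\nu\Phi,\\
 MP\,\C\Phi&=\frac{4M}rT^2\Phi-\frac{4M^2}rT^2\C\Phi
 +M\partial_\mu(e^{\mu\nu}\partial_\nu\C\Phi).
\end{align*}
In the sum, the two terms $\frac{4M}rT^2\Phi$ cancel. The terms with only one
derivative of $\Phi$ cancel by \eqref{harmonic}. The remaining terms
containing $\Phi$ have at least two derivatives, with coefficients in $\A^2$.
By \eqref{free} and Lemmas~\ref{lem:born} and~\ref{lem:interp},
\begin{equation}
 Pw\preceq r^{-2}W_{p+2}+r^{-1}W_{p+3}.
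 \label{error}
\end{equation}
In $\mathcal Z$, the right side is at most $Cv^{-1}\ju^{-1}W_{p+2}$. In view
of Lemma~\ref{lem:zone}, the theorem reduces to the claim
\begin{equation}
 \psi-\Theta[\Phi]\in\OO^{p+2}.
 \label{claim}
\end{equation}

\subsection{The range \texorpdfstring{$p\le-2$}{p <= -2}}

Here \eqref{error} and Lemma~\ref{lem:interp} give
$\partial^\alpha Pw\preceq r^{-2}v^{-p-2}$. For large $r$, the data of $w$
are
\[
 w=-\xi^\mu\partial_\mu\Phi\in\A^{p+2},\qquad
 Tw=h-\Bigl(1-\frac{4M}r\Bigr)h_0-\xi^\mu\partial_\mu T\Phi\in\A^{p+3},
\]
where we used \eqref{h0}. The equation then gives
$\partial\partial^\alpha w\preceq r^{-p-3}$ at $t=0$.

We cut off the data and the source at a radius comparable to $L$, without
changing $w$ for $t,r\le L$. Up to arbitrarily small powers of $L$, the two
terms on the right of \eqref{led} are bounded by
\[
 \|r^{-p-3}\|_{L^2(r\le CL)}\le CL^{-p-3/2},\qquad
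 L^{1/2}L^{-p-2}\|r^{-3/2}\|_{L^2(r\le CL)}\le C_\eps L^{-p-3/2+\eps}.
\]
Consequently
\[
 \|r^{-3/2}w\|_{L^2(t,r\le L)}\le C_\eps L^{-p-3/2+\eps}.
\]
Given a point, we take $L$ to be a fixed multiple of $v$, large enough that
the box of the point lies in $t,r\le L$. The box has volume comparable to
$\ju r^3$. The root mean square of $w$ over it is therefore
$\preceq\ju^{-1/2}v^{-p-3/2}=v^{-p-2}\sigma^{1/2}$. Lemma~\ref{lem:interp}
proves \eqref{claim}.

\subsection{The range \texorpdfstring{$-2<p\le2$}{-2 < p <= 2}}

We assume \eqref{claim} for the order $p-1$. Let $\psi'$ be the time integral
of Lemma~\ref{lem:integral}, and let $\Phi'=\W(f_0',h_0')$ be matched to it.
By \eqref{TO},
\begin{equation}
 \psi-T\Theta[\Phi']=T\bigl(\psi'-\Theta[\Phi']\bigr)\in\OO^{p+2}.
 \label{step}
\end{equation}
It remains to compare the two approximations. With $D=\Phi-T\Phi'$, the
identity \eqref{commute} gives
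\begin{equation}
 \Theta[\Phi]-T\Theta[\Phi']
 =\bigl(D-M\Xi[\Phi']\bigr)+\xi^\mu\partial_\mu D+M\,\C D.
 \label{compare}
\end{equation}
The free wave $D$ has data $(f_0-h_0',\,h_0-\Delta f_0')$. For large $r$,
equation \eqref{h0} for $\psi'$ and the first identity in \eqref{flux} give
\[
 f_0-h_0'+\frac{4M}rh_0'\in\A^{p+2},\qquad
 h_0-\Delta f_0'=\partial_i(e^{i\nu}\partial_\nu\psi')\in\A^{p+3}.
\]
Thus $D-M\Xi[\Phi']$ has order $p+2$, and $D$ has order $p+1\le3$. By
\eqref{free}, the first two terms on the right of \eqref{compare} are
$\preceq W_{p+2}$.

For the third term we use the matching of the charge. By \eqref{matched} and
the second identity in \eqref{flux},
\[
 \int_{r\le R}(h_0-\Delta f_0')\dd x
 =\int_{r=R}e^{i\nu}\partial_\nu\psi'\,\omega_i\,R^2\dd\omega
 =O(R^{-p+\eps}).
\]
Hence $D$ is neutral whenever $p+1>2$, and Lemma~\ref{lem:born} gives
$\C D\preceq W_{p+2}$. Together with \eqref{step}, this proves \eqref{claim}
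for the order $p$. At most four such steps complete the proof of
Theorem~\ref{thm:main}.\qed

\begin{remark}[The spherically symmetric class]
The hypotheses in \cite{A} concern only spherically symmetric solutions. In
that class they give \eqref{H}, by interpolating between the decay estimates
of \cite{AAG1} and the higher-order boundedness obtained by red-shift
commutation \cite{DR}. This suffices for our results on symmetric data. Every
construction above preserves the symmetry except that of $\xi^1,\xi^2,\xi^3$,
and these may be set to zero. Indeed, a radial free wave satisfies
$\nabla\Phi\preceq\rho W_{p+2}$, so the uncancelled term
$(Px^i)\partial_i\Phi$ obeys \eqref{error}.
\end{remark}

\section{Asymptotics for power-law data}
\label{sec:power}

\subsection{The correction of the light cones}

\begin{lemma}[Uniformity up to null infinity]
\label{lem:scri}
Let $\psi$ solve \eqref{wave} and have some order. Let $\Psi$ be a free wave
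of order $s$, and let $q\le s+1$. Suppose that $\psi-\Psi\preceq W_q$ in a
region $\{u\ge C\}$. Then $w=\psi-\Psi(\tau+r,x)$ satisfies
$|w|\le C_\eps\widetilde W_{q-\eps}$ for large $\tau$. If $q>1$, then $rw$
converges as $r\to\infty$ at fixed $(\tau,\omega)$.
\end{lemma}

\begin{proof}
We write $F^*(t,x)=F(t-2M\log r,x)$, so that $w=\psi-\Psi^*$. The shift
changes $\ju$ by at most a logarithmic factor, and $T\Psi\preceq W_{s+1}$.
Hence $\Psi^*-\Psi\preceq W_{s+1}$, and $w\preceq W_q$ in $\{u\ge C\}$ after
increasing $C$. The function $w$ is conormal there, since differentiating
the shift produces only powers of $\log r$. For large $\tau$ we have
$u\ge\tau/2$ and $v\asymp\tau+r$. This proves the lemma when $q\le1$.

Let $q>1$ and $Y_0=\partial_r+T$. Since $YF^*=(Y_0F)^*$, the free equation
gives
\[
 P\Psi^*=-\frac{4M}{r^2}\bigl(Y_0(rT\Psi)\bigr)^*
 +O(r^{-2})\bigl(|\partial\Psi^*|+|\partial^2\Psi^*|\bigr)
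 \preceq r^{-2}W_{s+1}.
\]
Here we applied Lemma~\ref{lem:interp} to $T\Psi$. By \eqref{radial},
$TY(rw)\preceq r^{-1}W_q$ for $C\le u\le r/2$. Integration in $t$ from
$u=r/2$ yields
\[
 Y(rw)\preceq r^{-\min\{q,2\}}.
\]
The field $Y$ is $\partial_r$ at fixed $\tau$, so $rw$ converges. Moreover,
if $N$ is large in terms of $q$, then $rw$ varies by $O(\tau^{1-q})$ on
$r\ge\tau^N$. On $r\le\tau^N$ we have $v^\eps\le C\tau^{N\eps}$. Since $\eps$
is arbitrary, the bound follows.
\end{proof}

\subsection{The global leading profile}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\chi$ be a radial cutoff which vanishes near the origin and equals one
for large $r$. By \eqref{h0}, the matched wave $\Phi$ differs from
$\Psi_0=\W(\chi ar^{-p},\chi br^{-p-1})$ by a free wave of order $q$. Also
$\xi^\mu\partial_\mu\Phi\preceq W_{p+1}$. For $p\le2$,
Lemma~\ref{lem:born} gives $\C\Phi\preceq W_{p+1}$.

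For $p>2$, we choose a radial $h_c\in C_c^\infty$ with integral
$4\pi B_\infty$ and put $\Phi_c=\W(0,h_c)$. Then $\Phi-\Phi_c$ is neutral, so
$\C(\Phi-\Phi_c)\preceq W_{\min\{p,3\}+1}$. For $\Phi_c$ we have
$J'(t)=O(t^{-5})$, and Lemma~\ref{lem:axis} gives
\[
 \C\Phi_c(t,0)=-8B_\infty t^{-3}+O(t^{-4}).
\]
The wave $\Phi_c$ vanishes in a cone $u\ge C$, so $\C\Phi_c$ is a radial free
solution there. By \eqref{mean}, it equals
$-8B_\infty\W(0,\chi r^{-4})+O(W_4)$ in that cone.

In both cases Theorem~\ref{thm:main} gives $\psi-\Psi\preceq W_q$ for
$u\ge C$, where
\[
 \Psi=\Psi_0-8MB_\infty\W(0,\chi r^{-4})
\]
has order $\min\{p,3\}\ge q-1$. For large $\tau$, the cutoff $\chi$ does not
affect $\Psi(\tau+r,x)$. Lemma~\ref{lem:scri} therefore proves
\eqref{global}. Multiplying by $r$ and using \eqref{Fp} gives
\eqref{radiation}.
\end{proof}

\subsection{The second term at bounded radius}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
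Put $q_*=\min\{p,2\}+2$. We expand $\Theta[\Phi]$ about $x=0$, using
\eqref{free} and Lemma~\ref{lem:born}. For bounded $x$,
Theorem~\ref{thm:main} becomes
\begin{equation}
 \psi=k(t)+\xi^0k'(t)+X^i\partial_i\Phi(t,0)+M\,\C\Phi(t,0)+O(t^{-q_*+\eps}).
 \label{taylor}
\end{equation}
By \eqref{mean} and \eqref{h0},
\[
 k(t)=C_pt^{-p}+(\bar b_1-p\bar a_1+4M\bar b)t^{-p-1}+\Os(t^{-p-1-\delta}).
\]
In particular, $k'=-pC_pt^{-p-1}+O(t^{-p-2})$. We apply \eqref{mean} to
$\partial_i\Phi$, using
$\overline{\partial_iF}=r^{-2}\partial_r(r^2\overline{\omega^iF})$. This
gives $\partial_i\Phi(t,0)=d_p^it^{-p-1}+O(t^{-p-2})$.

It remains to evaluate \eqref{axis}. By \eqref{matched}, $B_\Phi(t)=B(t)$ for
large $t$. Hence
\[
 \frac{\mathrm d}{\mathrm dt}\Bigl[\bar f_0(t)+\frac{B(t)}{t^2}\Bigr]
 =(\bar b-p\bar a)t^{-p-1}-\frac{2B(t)}{t^3}+O(t^{-p-2}).
\]
Furthermore,
\[
 J'(t)=\int_0^1\frac{k'(t)-z^3k_e'(tz)-z^4k_o'(tz)}{1-z^2}\dd z.
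\]
We replace $k_e(s)$ by $(1-p)\bar as^{-p}$ and $k_o(s)$ by $\bar bs^{-p}$ for
all $s>0$. The differences are $\Os(s^{-p-1})$ for $s\ge1$, and their
derivatives are $O(1+s^{-p-1})$ for $s\le1$. On $z\ge1/2$, the mean value
theorem bounds the resulting error by $Ct^{-p-2}$. On $z\le1/2$, it is at
most
\[
 Ct^{-p-2}+Ct^{-4}\Bigl(\int_0^1(s^3+s^{2-p})\dd s+\int_1^ts^{1-p}\dd s\Bigr)
 \preceq t^{-q_*},
\]
since $p<3$. Therefore
\[
 J'(t)=-p\bigl[(1-p)\bar a\,\Lambda(2-p)+\bar b\,\Lambda(3-p)\bigr]t^{-p-1}
 +O(t^{-q_*+\eps}),
\]
and
\[
 \C\Phi(t,0)=(\kappa_p-4\bar b)\,t^{-p-1}-8B(t)\,t^{-3}+O(t^{-q_*+\eps}).
\]
Substitution in \eqref{taylor} proves \eqref{local}.
\end{proof}

\subsection{The cancellation case}

\begin{proof}[Proof of Theorem~\ref{thm:outgoing}]
Put $q=\min\{p+2,4\}$.

\smallskip\noindent\emph{Step 1: bounded radius.}
We have $b=(p-1)a$, $a_1=-pMa$ and $b_1=-(p+1)Mb$. Thus $C_p=0$, $d_p=0$ and
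$b_1-pa_1=Ma$. Since
$\Lambda(3-p)-\Lambda(2-p)=\int_0^1z^{2-p}(1+z)^{-1}\dd z$,
\[
 K_p=Ma\Bigl[4p-7+4p(p-1)\int_0^1\frac{z^{2-p}}{1+z}\dd z\Bigr].
\]
Moreover, $B'(R)=bR^{1-p}+O(R^{-p})$. For $p\ne2$ this gives
\[
 B(t)=\frac b{2-p}t^{2-p}+B_0+O(t^{1-p+\eps}),
\]
and for $p=2$ the first term is $a\log t$. We use the identity
$4p-7+\frac{8(p-1)}{p-2}=-3+\frac{4p(p-1)}{p-2}$. Theorem~\ref{thm:local},
with $\delta=1$, then gives $\psi=\mathfrak k(t)+O(t^{-q+\eps})$ at bounded
radius.

\smallskip\noindent\emph{Step 2: the global profile.}
We write $\Phi=\Phi_o+\Phi_1$, where $\Phi_o$ is radial and has data
$(ar^{-p},(p-1)ar^{-p-1})$ for large $r$. By \eqref{mean}, $\Phi_o$ vanishes
in a cone $u\ge C$. The wave $\Phi_1$ has order $p+1$, and
$\Phi_1-\bar\Phi_1$ has order $p+2$. For $p>1$ we choose the compact part of
the data of $\Phi_o$ so that $\Phi_1$ is neutral. Then
$\C\Phi_1\preceq W_q$, and Theorem~\ref{thm:main} gives
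\[
 \psi-U\preceq W_q\quad\text{for }u\ge C,\qquad U=\bar\Phi_1+M\,\C\Phi_o.
\]
The function $U$ is a radial free solution in this cone, and
$\partial U\preceq W_q$ by Lemma~\ref{lem:born}. Step~1 therefore shows that
$U(t,0)=\mathfrak k(t)+O(t^{-q+\eps})$. By \eqref{mean}, $U-\Psi\preceq W_q$
in the cone, where $\Psi=\W(0,\chi\,\mathfrak k(r)/r)$ has order $q-1$.
Lemma~\ref{lem:scri} proves \eqref{outgoing}.

\smallskip\noindent\emph{Step 3: the sign of $\gamma_p$.}
For $2<p<3$ we have $4p(p-1)/(p-2)>8$, so $\gamma_p>0$. For $p<2$ we use
$\frac1{p-2}=-\int_0^1z^{1-p}\dd z$ to write
\[
 \gamma_p=-3-4p(p-1)\int_0^1\frac{z^{1-p}}{1+z}\dd z.
\]
This is at most $-3$ for $p\le0$ and for $1\le p<2$. For $0<p<1$, the
integral is less than one and $4p(1-p)\le1$, so $\gamma_p<-2$.
\end{proof}

\end{document}
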